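# The M-Fivebrane and the Hypercharges of the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We wrap a single M-fivebrane on a genus four curve in a K3 surface and obtain an $N=2$ gauge theory with group $(SU(3)\times SU(2)\times U(1))/{\bf Z}_6$. Its charged matter is one complete generation of quarks and leptons and one Higgs doublet, all with the correct hypercharges. We then show that these charges are forced. If a single M-fivebrane carries a quark doublet, two triplets of different charge and a charged lepton doublet, with independent masses, then the topology of the curve fixes their charges to be those of the Standard Model. The same argument excludes exotic representations and a second generation. Anomaly cancellation plays no role.

## 1. Introduction

An M-fivebrane wrapped on a holomorphic curve $\Sigma$ in a hyper-Kähler four-manifold $X$ gives an $N=2$ theory in four dimensions [1], whose Seiberg-Witten curve [2] is $\Sigma$ itself. The low energy effective action follows from the classical dynamics of the brane [3,4], and the charged states are M-twobranes that end on it [1,5,6]. A very large class of theories with semi-simple gauge groups has been solved in this way [7]. Abelian factors are harder to obtain. In the usual configurations they either have an infinite kinetic term or couple to nothing.

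Lambert and West [8] proposed that the Standard Model might nevertheless be found on an M-fivebrane. As a first step they constructed $SU(N_1)\times SU(N_2)\times U(1)$ theories with a bi-fundamental hypermultiplet of charge

$$
Y={1\over N_1}-{1\over N_2}\ ,\tag{1.1}
$$

which is $\pm1/6$ for the quark doublet. They suggested that a further D-fourbrane would supply the up quark and the lepton doublet, but gave no curve for this configuration. The down quark and the electron did not obey (1.1) and were left as an open problem. With only one charged representation, moreover, the value $1/6$ depends on how the gauge field is normalised. The real test lies in the ratios of the charges.

Hypercharge has since become well understood in open string models. Aldazabal, Ibáñez, Quevedo and Uranga [9] found chiral models on D-branes at singularities, including a triangular $U(3)\times U(2)\times U(1)$ quiver. There the generator $\sum_iQ_i/N_i$ is selected by the absence of anomalies, and flavour branes complete the generations. We shall borrow this arrangement of charges. The embeddings of hypercharge in Chan-Paton groups were classified in [10]. It is also known that anomalies largely determine the hypercharges of a chiral generation [11,12], and that further requirements single out the Standard Model among certain brane spectra [13].

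These results do not settle the question for the M-fivebrane, where an $N=2$ theory has no gauge anomalies and there need be no open string description. Nor is it enough to break one of the $SU(5)$ theories with one or two antisymmetric tensors whose curves were given in [14,15]. The adjoint expectation value splits the three parts of a ${\bf 10}$, so that only one of them can be kept light.

In this paper we settle the question for $N=2$ configurations with independent masses, using the standard dictionary between hypermultiplets and vanishing cycles. Our results are as follows.

(a) There is an explicit family of curves whose gauge theory has a single, dynamical, $U(1)$ factor and exactly the charged hypermultiplets

$$
({\bf 3},{\bf 2})_{1/6}\ ,\quad({\bf 3},{\bf 1})_{2/3}\ ,\quad({\bf 3},{\bf 1})_{-1/3}\ ,\quad({\bf 1},{\bf 2})_{-1/2}\ ,\quad({\bf 1},{\bf 1})_{-1}\ ,\quad({\bf 1},{\bf 2})_{1/2}\ .\tag{1.2}
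$$

We call these $Q,u,d,L,e$ and $H$. The first five have independent masses.

(b) Suppose that a single M-fivebrane, in any background, carries multiplets with the $SU(3)\times SU(2)$ representations of $Q,u,d,L$ and with independent masses. If $Y_u\neq Y_d$ and $Y_L\neq0$, then their charges are those of (1.2), up to normalisation, conjugation and the naming of the triplets.

(c) Any further charged hypermultiplet with an independent mass is then a copy of $u$, $d$, $L$ or $e$. In particular one generation is the most that can be obtained.

We also show that, for any $N_1$ and $N_2$, a formula of the type (1.1) is forced when suitable fundamental and singlet matter is present. The topological fact behind these restrictions is classical: the vanishing cycles of a nodal curve form a cographic, and hence unimodular, system (see [16] and Example 4.13 of [17]). To our knowledge the construction and these consequences are new.

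In section two we construct the model, find its charged states and compute its effective couplings. In section three we derive the restrictions on a general configuration. Section four contains a short conclusion.

## 2. A Generation from a Single Fivebrane

We work in the background ${\bf M}^{1,3}\times X\times{\bf R}^3$, where $X$ is a K3 surface. The M-fivebrane sits at a point of ${\bf R}^3$. The moduli of $X$ are seven-dimensional fields, and so appear on the brane as masses and couplings.

### 2.1 The curve

Let $P$ be the ${\bf CP}^2$ bundle over ${\bf CP}^1$ with fibre coordinates $(x:y:p)$ at finite $z$, and $(\tilde x:y:\tilde p)=(zx:y:zp)$ near $\zeta=1/z=0$. Let $D$ be the class of the divisor $y=0$ and $F$ the class of a fibre. Then $x$ and $p$ are sections of $D-F$, the anticanonical class is $3D$, and $D^3=2$. The sections of $D$ are spanned by $x,zx,p,zp,y$ and have no common zero.

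We introduce two parameters $\mu_1,\mu_2$ through

$$
w=p-(z^2+\mu_1z)\,x-(z+\mu_2)\,y\ .\tag{2.1}
$$

This is a section of $D+F$, given at infinity by

$$
\tilde w=\zeta w=\zeta^2\tilde p-(1+\mu_1\zeta)\tilde x-(1+\mu_2\zeta)y\ .
$$

At finite $z$ we may use $(x:y:w)$ as fibre coordinates, and $xyw=0$ is a triangle. Its vertices sweep out three curves, which meet only at the point $o$ given by $\zeta=\tilde x=y=0$.

The background is the surface

$$
X:\qquad xyw=\epsilon\,(G_0+G')\ ,\tag{2.2}
$$

where $\epsilon$ is small and

$$
\begin{aligned}
G_0&=(z-m_d)\,x^3+y^2\big(p-(\mu_2+m_L)\,y\big)+(z-m_e)\,p^2w\ ,\\
G'&=xy\,G_1+yw\,G_2+wx\,G_3\ .
\end{aligned}\tag{2.3}
$$

Here $G_1,G_2,G_3$ are generic sections of $D+F$, $D-F$ and $D$, so that every term in (2.2) is a section of $3D$. They serve only to make $X$ smooth and will drop out of our results. On the three vertex curves $G=G_0+G'$ reduces to

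$$
G|_{y=w=0}=(z-m_d)\,x^3\ ,\qquad G|_{w=x=0}=(z-m_L)\,y^3\ ,\qquad G|_{x=y=0}=(z-m_e)\,w^3\ .\tag{2.4}
$$

Let us check that $X$ is a K3 surface for generic parameters. The sections of the form $G'$ vanish simultaneously only on the vertex curves and on the curve $x=p=0$. On the latter $G_0=-(\mu_2+m_L)y^3$, which has no zero for generic masses. The linear system spanned by $G_0$ and the $G'$ therefore has four base points, namely the three zeros in (2.4) and $o$.

At the first three, $G$ has a non-zero derivative along the vertex curve. At $o$ its linear term is $-\tilde x-y$. By Bertini's theorem the general member is smooth. Since $xyw$ is itself of the form $G'$, the surface (2.2) is smooth for all but finitely many $\epsilon$. Its canonical class is trivial by adjunction. As $3D$ is nef and big, Kawamata-Viehweg vanishing shows that it is connected with $H^1(X,{\cal O})=0$, and so it is a K3 surface.

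We wrap the M-fivebrane on

$$
\Sigma:\qquad(z-c)\,p+(v_1z+v_2)\,x+v_3\,y=0\ .\tag{2.5}
$$

Its self-intersection in $X$ is $3D^3=6$, so it has genus four. There are therefore four vector multiplets, whose scalars are $c,v_1,v_2,v_3$. The position in ${\bf R}^3$ and the period of the two-form over $\Sigma$ make up a neutral hypermultiplet, which we ignore.

Using (2.1) we can write (2.5) as

$$
A(z)\,x+B(z)\,y+C(z)\,w=0\ ,\tag{2.6}
$$

where

$$
\begin{aligned}
A&=(z-c)(z^2+\mu_1z)+v_1z+v_2=\prod_{i=1}^3(z-a_i)\ ,\\
B&=(z-c)(z+\mu_2)+v_3=\prod_{\alpha=4}^5(z-b_\alpha)\ ,\\
C&=z-c\ .
\end{aligned}\tag{2.7}
$$

The six roots are arbitrary except for the two constraints

$$
a_1+a_2+a_3+\mu_1=b_4+b_5+\mu_2=c\ .\tag{2.8}
$$

These constraints are the origin of hypercharge. We study the limit $\epsilon\to0$ with the roots and masses in a compact set on which the $a_i$ are distinct and $b_4\neq b_5$. This is the weakly coupled part of the Coulomb branch.

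### 2.2 The IIA limit

For small $\epsilon$ the fibre of $X$ over a generic $z$ is a long torus, made by joining the three sides of the triangle. On the sides $w=0$, $x=0$ and $y=0$ we use the cylinder coordinates $t=y/x$, $w/y$ and $x/w$ respectively. The holomorphic two-form is

$$
\Omega={\rm Res}\,{dz\wedge(x\,dy\wedge dw+y\,dw\wedge dx+w\,dx\wedge dy)\over xyw-\epsilon G}\ ,\tag{2.9}
$$

and up to an overall sign it tends to $dz\wedge dt/t$ on each side. Thus $z$ plays the role of $x^4+ix^5$, $\log|t|$ that of a periodic $x^6$, and $\arg t$ is the M-theory circle.

At $\epsilon=0$ and for generic roots, the curve consists of three spheres, one on each side:

$$
S_w:\ t=-{A\over B}\ ,\qquad S_x:\ t=-{B\over C}\ ,\qquad S_y:\ t=-{C\over A}\ .\tag{2.10}
$$

These are three NS-fivebranes. They touch at the vertices over the roots of $A$, $B$ and $C$. For $\epsilon\neq0$ these six points open into thin tubes, which are stacks of three, two and one D-fourbranes.

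Near the vertex $y=w=0$, with $x=1$, the background is to leading order $yw=\epsilon(z-m_d)$. This describes a D-sixbrane at $z=m_d$ [1], and there is likewise one on each of the other two stacks. In the same region $T=By$ satisfies

$$
T^2+A\,T+\epsilon\,(z-m_d)\,BC=0\ ,\tag{2.11}
$$

which is the familiar curve of $SU(3)$ with four flavours.

### 2.3 The charged states

For each of the six roots $r$, let $\gamma(r)$ be the cycle around the corresponding tube, oriented by increasing $\arg t$. The two sides of a vertex give the same orientation since, for example, $yw\simeq{\rm const}$ means that $y/x\propto x/w$.

On $S_w$ the function $t$ has zeros at the $a_i$ and poles at the $b_\alpha$. Hence $\gamma(a_i)$ runs anticlockwise about $a_i$, and $\gamma(b_\alpha)$ runs clockwise about $b_\alpha$. The other spheres are similar. The only relations among the six cycles are the boundaries of the punctured spheres, which give

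$$
\sum_i\gamma(a_i)=\sum_\alpha\gamma(b_\alpha)=\gamma(c)\ .\tag{2.12}
$$

The $\gamma(r)$ therefore generate a maximal isotropic lattice in $H_1(\Sigma,{\bf Z})$, the lattice of electric charges. By (2.12) it is the weight lattice of

$$
\{(g_3,g_2,g_1)\in U(3)\times U(2)\times U(1):\ \det g_3=\det g_2=g_1\}\ \cong\ {SU(3)\times SU(2)\times U(1)\over{\bf Z}_6}\ .\tag{2.13}
$$

An Abelian charge which commutes with $SU(3)\times SU(2)$ takes a single value on each stack. By (2.12) it is unique up to scale:

$$
Y(\gamma(a_i))=-{1\over3}\ ,\qquad Y(\gamma(b_\alpha))=-{1\over2}\ ,\qquad Y(\gamma(c))=-1\ .\tag{2.14}
$$

A hypermultiplet is an M-twobrane in the shape of a disc, which becomes massless when its boundary shrinks to a node of $\Sigma$ [5,6]. We must therefore find all the singular curves in our region. For small $\epsilon$ a singular point can only lie near a singular point of the $\epsilon=0$ curve. There is none over $z=\infty$, since there the line (2.5) avoids $o$ and meets the three sides transversally. This leaves the vertices and the sides at finite $z$.

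Consider first the vertex $y=w=0$ near $z=a_i$, with $x=1$. As $A'(a_i)\neq0$ we can solve (2.6) for $z=z(y,w)$, and the curve becomes

$$
yw-\epsilon\,G\big(z(y,w);1,y,w\big)=0\ .\tag{2.15}
$$

The left hand side has a single non-degenerate critical point, at a distance $O(\epsilon)$ from the origin. By (2.4) the critical value is $-\epsilon\,(a_i-m_d+O(\epsilon))$. Thus there is a node precisely on a hypersurface $a_i=m_d+O(\epsilon)$, and its vanishing cycle is $\gamma(a_i)$. The surface $X$ is smooth here for all values of the masses, because the zero in (2.4) is simple. The other two vertices work in the same way.

Next consider the side $w=0$ away from the vertices, where the curve is

$$
A(z)+B(z)\,t+O(\epsilon)=0\ .\tag{2.16}
$$

At $\epsilon=0$ the critical points of the left hand side are at $z=b_\alpha$, $t=-A'/B'$. They are non-degenerate since $B'(b_\alpha)\neq0$, and the critical value is $A(b_\alpha)$. This vanishes only when $a_i=b_\alpha$, in which case $t$ is finite and non-zero. Thus there is a node precisely on a hypersurface $a_i=b_\alpha+O(\epsilon)$. Near it the curve takes the form

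$$
(z-a_i)(A'+B't)\simeq(b_\alpha-a_i)\,B't\ .
$$

The vanishing cycle is a loop on $S_w$ which encloses both $a_i$ and $b_\alpha$, and its class is $\gamma(a_i)-\gamma(b_\alpha)$. Again the other two sides are similar.

It is convenient to set $\lambda_i=\gamma(a_i)$ and $\lambda_\alpha=-\gamma(b_\alpha)$, so that $\lambda_1+\dots+\lambda_5=0$. The complete list of nodes is then

| multiplet | central charge $Z$ | vanishing cycle | $SU(3)\times SU(2)$ | $Y$ |
|---|---|---|---|---|
| $Q$ | $a_i-b_\alpha$ | $\lambda_i+\lambda_\alpha$ | $({\bf 3},{\bf 2})$ | $1/6$ |
| $u$ | $a_i-c$ | $\lambda_i+\lambda_4+\lambda_5$ | $({\bf 3},{\bf 1})$ | $2/3$ |
| $d$ | $a_i-m_d$ | $\lambda_i$ | $({\bf 3},{\bf 1})$ | $-1/3$ |
| $L$ | $b_\alpha-m_L$ | $-\lambda_\alpha$ | $({\bf 1},{\bf 2})$ | $-1/2$ |
| $e$ | $c-m_e$ | $-\lambda_4-\lambda_5$ | $({\bf 1},{\bf 1})$ | $-1$ |
| $H$ | $b_\alpha-c$ | $\lambda_4+\lambda_5-\lambda_\alpha$ | $({\bf 1},{\bf 2})$ | $1/2$ |

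This is the spectrum (1.2). The central charges are the integrals of $\Omega/2\pi i$ over the discs, at leading order in $\epsilon$. They follow from $\oint_{\gamma(r)}z\,dt/t=2\pi i\,r$, where for a disc through a D-sixbrane at $z=m$ one uses the regular primitive $(z-m)\,dt/t$.

The scalar in the hypercharge multiplet is $-c$. Using (2.8) to remove the traces, we read off the bare masses

$$
M_Q={\mu_2\over2}-{\mu_1\over3}\ ,\quad M_u=-{\mu_1\over3}\ ,\quad M_d=-{\mu_1\over3}-m_d\ ,\quad M_L=-{\mu_2\over2}-m_L\ ,\quad M_e=-m_e\ .\tag{2.17}
$$

These five are independent, while $M_H=M_u-M_Q$.

We also note that whenever several of the $Z$ can vanish together, the corresponding nodes occur together at small non-zero $\epsilon$. Indeed the six roots and $m_d,m_L,m_e$ are nine independent coordinates on the family, and each $Z$ is a difference of two of them. Since roots in the same stack are distinct, the vanishing differences are linearly independent unless they include a triple $a_i=b_\alpha=c$. In the independent case the implicit function theorem applies.

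If there is such a triple we impose it exactly. Then $z-c$ divides (2.6), so that $\Sigma$ contains the fibre over $c$. This fibre meets the rest of the curve in the three required nodes. The remaining conditions are again independent.

### 2.4 The low energy effective action

A deformation of $\Sigma$ along a normal vector $v$ defines a holomorphic one-form $\omega=i_v\Omega$. Its kinetic term is proportional to $\|\omega\|^2={i\over2}\int_\Sigma\omega\wedge\bar\omega$, and the same norm gives the gauge couplings [1,3,4]. As $\Sigma$ is compact, all four kinetic terms are finite and hypercharge is dynamical. We now evaluate them, which gives an independent check of the spectrum.

An element of the Cartan subalgebra of (2.13) is a set of six real numbers $\xi_r$ whose sum is the same on each stack. Let $\omega_\xi$ be the holomorphic form with periods $2\pi i\,\xi_r$ on $\gamma(r)$. The Riemann bilinear relations give $\|\omega_\xi\|^2=4\pi^2\,{\rm Im}\,\tau(\xi,\xi)$.

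As $\epsilon\to0$ a form normalised in this way converges, uniformly away from the nodes, to the form with simple poles and the prescribed residues [18,19]. On each sphere this is $\sum_rn_r\,dz/(z-r)$, where $n_r=\xi_r$ at a zero of $t$ and $n_r=-\xi_r$ at a pole.

Let $z$ and $z'$ be the coordinates on the two spheres joined at $r$. To leading order the tube is $(z-r)(z'-r)=\rho_r$. At $r=a_i$ we have $y\simeq-A'(z-a_i)/B$ on $S_w$ and $w\simeq-A'(z'-a_i)/C$ on $S_y$. Substituting in (2.15), and repeating at the other vertices, we find

$$
\begin{aligned}
\rho_{a_i}&=\epsilon\,(a_i-m_d)\,{B(a_i)\,C(a_i)\over A'(a_i)^2}\ ,\\
\rho_{b_\alpha}&=\epsilon\,(b_\alpha-m_L)\,{C(b_\alpha)\,A(b_\alpha)\over B'(b_\alpha)^2}\ ,\\
\rho_c&=\epsilon\,(c-m_e)\,A(c)\,B(c)\ .
\end{aligned}\tag{2.18}
$$

Now cut each sphere along small circles $|z-r|=\delta$. Up to terms that vanish with $\epsilon$ and $\delta$, a tube contributes $2\pi\xi_r^2\log(\delta^2/|\rho_r|)$ to the norm. By Green's theorem, applied to $\sum_rn_r\log|z-r|$, a sphere contributes

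$$
-2\pi\sum_rn_r^2\log\delta-2\pi\sum_{r\neq r'}n_rn_{r'}\log|r-r'|\ ,
$$

where the second sum is over ordered pairs. Each tube meets two spheres, so $\delta$ cancels and

$$
-2\pi\,{\rm Im}\,\tau(\xi,\xi)=\sum_r\xi_r^2\log|\rho_r|+\sum_{\rm spheres}\ \sum_{r\neq r'}n_rn_{r'}\log|r-r'|+o(1)\ .\tag{2.19}
$$

It remains to collect the coefficient of $\log|r-r'|$. If $r$ and $r'$ lie in different stacks, (2.18) gives $\xi_r^2+\xi_{r'}^2$ and their one common sphere gives $-2\xi_r\xi_{r'}$. If they lie in the same stack, (2.18) gives $-2\xi_r^2-2\xi_{r'}^2$ and their two common spheres give $4\xi_r\xi_{r'}$. Hence

$$
2\pi\,{\rm Im}\,\tau(\xi,\xi)=\log{1\over|\epsilon|}\sum_r\xi_r^2+\sum_\beta\beta(\xi)^2\log|Z_\beta|-\sum_qq(\xi)^2\log|Z_q|+o(1)\ .\tag{2.20}
$$

Here $\beta$ runs over the eight roots of $SU(3)\times SU(2)$, with $Z_\beta=a_i-a_j$ or $\pm(b_4-b_5)$, and $q$ runs over the seventeen weights in the table. This is precisely the one-loop coupling of the $N=2$ gauge theory with the matter (1.2). No other charged field contributes.

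The first term gives the bare couplings. The sum $\sum_r\xi_r^2$ equals $1/2$ for a standard generator of $SU(3)$ or $SU(2)$, and $1/3+1/2+1=11/6$ for $Y$. Thus $g_3^2=g_2^2={11\over3}g_Y^2$, or $\sin^2\theta_W=3/14$. This is the value found in [9] for the same arrangement of stacks.

## 3. General Restrictions on Fivebrane Charges

One might expect that other backgrounds would give other hypercharges, or more generations. In this section we show that they do not. The background is now arbitrary, and we do not assume a IIA limit. If the curve is non-compact we fill in its punctures, since the cycles around them carry only flavour charges.

### 3.1 A selection rule

Consider a weakly coupled $N=2$ gauge theory with hypermultiplets in irreducible representations $R$, of bare mass $M_R$. A hypermultiplet does not distinguish $R$ from its conjugate. At a point $\phi$ of the Coulomb branch, the component of weight $q$ has central charge $q(\phi)+M_R$. We call a set of components with non-zero weights *admissible* if $\phi$ and the available masses can be chosen so that all their central charges vanish, while every W-boson remains massive.

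We say that the theory is *carried by a single M-fivebrane* if there is a family of curves $\Sigma$, and a linear embedding of the weights in $H_1(\Sigma,{\bf R})$, with the following property:

> For every admissible set, some curve of the family has a distinct node for each component in the set, whose vanishing cycle is the weight of that component up to sign.

This is our only physical input, and it is the usual dictionary [1,5,6]. A charged M-twobrane becomes massless where the curve is singular, and a node gives one hypermultiplet. A worse isolated singularity has intersecting vanishing cycles, and hence massless dyons, which are absent at weak coupling. We verified the property directly for our model in section 2.3.

The vanishing cycles $\gamma_a$ of distinct nodes are disjoint simple closed curves on a nearby smooth $\Sigma$. Suppose that they satisfy exactly one linear relation up to scale,

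$$
\sum_ac_a\gamma_a=0\ .\tag{3.1}
$$

Cutting along the $\gamma_a$ divides $\Sigma$ into pieces $S_v$. Equation (3.1) says that $\sum_ac_a\gamma_a$ is the boundary of a chain $\sum_vf_vS_v$, so that $c_a$ is the jump in $f$ across $\gamma_a$. In particular $f$ is not constant.

Consider the union of the pieces on which $f$ is largest. Its boundary is non-empty, because $\Sigma$ is connected, and it gives a relation with coefficients $0$ and $\pm1$. By uniqueness this relation is proportional to (3.1). We conclude that

> If the weights of an admissible set satisfy exactly one linear relation, then all its non-zero coefficients have the same modulus.

Equivalently, when one weight of an admissible set is expanded in terms of other, linearly independent, weights of the set, every coefficient is $0$ or $\pm1$.

From now on we assume that the masses of the multiplets under discussion are independent parameters of the family. Any choice of one component from each multiplet is then admissible, since we may take $\phi$ generic and adjust the masses.

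### 3.2 The charge of a bi-fundamental

We first return to $SU(N_1)\times SU(N_2)\times U(1)$, with $N_1\geq N_2\geq2$. Suppose that there is a charged singlet, whose weight $\eta$ we take as the unit of charge. Suppose also that there are $N_1$ fundamentals of $SU(N_1)$ with a common charge $Y_1$, and a bi-fundamental of charge $Y$. Let $\sigma_j$ and $\sigma'_k$ be the weights of the two defining representations, so that $\sum\sigma_j=\sum\sigma'_k=0$. The components are

$$
F_j=\sigma_j+Y_1\eta\ ,\qquad Q_{jk}=\sigma_j-\sigma'_k+Y\eta\ .\tag{3.2}
$$

Take $F_j$ from the $j$th fundamental, together with the singlet. The only relation is $\sum_jF_j=N_1Y_1\,\eta$, and so $N_1Y_1$ is $0$ or $\pm1$.

The $N_2$ components $Q_{jj}$ are massless together if $\sigma_j(\phi)-\sigma'_j(\phi)$ is independent of $j$ and the mass is adjusted. This can be arranged with distinct eigenvalues in each group. For $N_1>N_2$ we add $F_1,\dots,F_{N_2}$ and the singlet. As $\sigma_1,\dots,\sigma_{N_2}$ are independent, the only relation is

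$$
\sum_{j=1}^{N_2}(F_j-Q_{jj})=N_2(Y_1-Y)\,\eta\ ,\tag{3.3}
$$

and so $N_2(Y_1-Y)$ is $0$ or $\pm1$. For $N_1=N_2$ we use instead $\sum_jQ_{jj}=N_1Y\eta$. In either case

$$
Y={k_1\over N_1}-{k_2\over N_2}\ ,\qquad k_1,k_2\in\{0,\pm1\}\ .\tag{3.4}
$$

Thus with this matter present, and in a normalisation fixed by a physical state, the only possibilities are (1.1) and the formulae obtained by reversing or omitting its terms.

### 3.3 Uniqueness of the hypercharges

Now take the group $SU(3)\times SU(2)\times U(1)$. We assume only that the matter includes a $({\bf 3},{\bf 2})$, two triplets and a doublet. We conjugate where necessary so that all the coloured multiplets are in the ${\bf 3}$. Their weights are

$$
Q_{i\pm}=\sigma_i\pm\sigma'+Y_Q\eta\ ,\quad u_i=\sigma_i+Y_u\eta\ ,\quad d_i=\sigma_i+Y_d\eta\ ,\quad L_\pm=\pm\sigma'+Y_L\eta\ ,\tag{3.5}
$$

where $\eta$ is now an arbitrary unit. The charges are any real numbers with

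$$
Y_u\neq Y_d\ ,\qquad Y_L\neq0\ .\tag{3.6}
$$

Since $Y_u\neq Y_d$, any vector $\sigma_i+Y\eta$ can be written uniquely as $\kappa u_i+(1-\kappa)d_i$. The coefficients $\kappa$ and $1-\kappa$ both lie in $\{0,\pm1\}$ only if $\kappa$ is $0$ or $1$, that is only if $Y$ equals $Y_d$ or $Y_u$. We apply this to

$$
\begin{aligned}
-Q_{1+}-Q_{2-}&=\sigma_3-2Y_Q\,\eta\ ,\\
Q_{1+}-L_+&=\sigma_1+(Y_Q-Y_L)\,\eta\ ,\\
Q_{1+}+L_-&=\sigma_1+(Y_Q+Y_L)\,\eta\ .
\end{aligned}\tag{3.7}
$$

In each line the two components on the left, together with the appropriate $u_i$ and $d_i$, form an admissible set. For the first line this requires $(\sigma_1-\sigma_2+2\sigma')(\phi)=0$, which does not make any W-boson massless. In each set $Q_{1+},u_i,d_i$ are independent, so there is exactly one relation. The selection rule gives

$$
-2Y_Q\ ,\ \ Y_Q-Y_L\ ,\ \ Y_Q+Y_L\ \in\ \{Y_u,Y_d\}\ .\tag{3.8}
$$

We name the triplets so that $Y_d=-2Y_Q$. The last two numbers in (3.8) are different, so they are $Y_u$ and $Y_d$ in some order. Adding them gives $Y_u+Y_d=2Y_Q$. Therefore

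$$
Y_u=4Y_Q\ ,\qquad Y_d=-2Y_Q\ ,\qquad Y_L=\pm3Y_Q\ ,\tag{3.9}
$$

and $Y_Q\neq0$ by (3.6). The two signs of $Y_L$ describe the same hypermultiplet. Setting $Y_Q=1/6$ we recover the hypercharges of the Standard Model.

### 3.4 Additional matter

With the charges (3.9) we may again use $\lambda_i=\sigma_i-\eta/3$ and $\lambda_{4,5}=\pm\sigma'+\eta/2$. Conjugating $L$ for convenience, we have

$$
Q_{i\alpha}=\lambda_i+\lambda_\alpha\ ,\qquad u_i=\lambda_i+\lambda_4+\lambda_5\ ,\qquad d_i=\lambda_i\ ,\qquad L_\alpha=\lambda_\alpha\ .\tag{3.10}
$$

Let $q=\sum_{A=1}^5n_A\lambda_A$ be a non-zero weight of any further hypermultiplet with an independent mass. The real numbers $n_A$ are defined up to a common shift.

In the basis $(d_3,u_3,L_4,Q_{14})$ the coefficient of $Q_{14}$ in $q$ is $n_1-n_2$, because this function vanishes on the first three vectors and is one on the last. In the same way, in the basis $(d_2,L_5,Q_{14},u_2)$ the coefficient of $u_2$ is $n_4-n_1$. Permuting the indices and applying the selection rule, we find

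$$
n_i-n_j\ ,\ \ n_i-n_\alpha\ \in\ \{0,\pm1\}\ .\tag{3.11}
$$

It follows that $n_4-n_5$ is an integer of modulus at most two. If its modulus is two, then $n_1,n_2,n_3$ all equal the mean of $n_4$ and $n_5$, and $\pm q$ is

$$
\lambda_4-\lambda_5=2L_4-u_2+d_2\ .\tag{3.12}
$$

The coefficient two excludes this. After a shift, therefore, every $n_A$ is $0$ or $1$, and $\pm q$ is either $\lambda_A$ or $\lambda_A+\lambda_B$ with $A\neq B$.

These are the weights of the ${\bf 5}$ and ${\bf 10}$ of $SU(5)$, that is the weights of $Q,u,d,L$ and $e$. Applying this to the highest weight shows that the new multiplet is a copy of one of these five. In particular a charged singlet must have $Y=\pm1$, and adjoint or fractionally charged exotic matter cannot occur.

Finally, a second quark doublet $Q'$ would give the relation

$$
Q'_{14}=Q_{15}+2L_4-u_2+d_2\ ,\tag{3.13}
$$

and three up quarks $u,u',u''$ would give

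$$
u_1=u'_2+u''_3+2d_1\ .\tag{3.14}
$$

In both cases the vectors on the right are independent and each multiplet is used once. Both relations violate the selection rule. There is therefore exactly one quark doublet and at most two up quarks. In particular a second generation is impossible, and the model of section two attains the bound.

## 4. Conclusion

We have found a single M-fivebrane whose gauge theory has the group of the Standard Model, one full generation and a Higgs doublet. This includes the down quark and the electron, which were missing in [8]. Both the vanishing cycles and the period matrix reproduce this spectrum. Hypercharge is what remains of the three centres of mass after the constraints (2.8), and it needs no one-cycle in the background, since K3 is simply connected. Conversely, under the conditions (3.6), the fact that disjoint curves on a surface obey only relations generated by coefficients $\pm1$ fixes the hypercharges and limits the matter to one generation.

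The model is not realistic, since it has $N=2$ supersymmetry and is not chiral. The restrictions of section three also have a definite scope. They concern hypermultiplets with independent masses which appear as single nodes. They do not cover multiplets whose masses are tied together, such as the tower of winding states in [8]. Nor do they cover orientifolds in which a state is represented by a pair of cycles, or configurations with less supersymmetry. A fivebrane description of three generations must therefore give up at least one of these assumptions. We have not determined whether a second up quark can be realised, nor whether every case of (3.4) occurs.
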